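# A short proof of the Anderson transition for the Landau Hamiltonian with a random vector potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombrowski, Germinet and Raikov stated that a weak random vector potential localizes each Landau band outside a window of width $O(\lambda^2)$, and produces transport at some energy inside it. We give a short direct proof. Localization is proved in full, for a larger range of parameters. The transport claim is false as printed, because it needs a Wegner estimate inside the window, which the original proof uses without establishing. We prove the claim from a weaker form of that estimate, with a better exponent. We also verify the estimate for an explicit class of potentials.

## 1. Introduction

### The model and the known proof

Let $B>0$, $D_0=-i\nabla-(0,Bx_1)$ and $H_0=D_0^2$ on $L^2(\mathbb R^2)$. The Landau levels are $B_j=(2j-1)B$, with eigenprojections $\Pi_j$. Fix $v\in C^1_c(\mathbb R^2;\mathbb R^2)$ and put
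$$A=\lambda\sum_{\gamma\in\mathbb Z^2}\omega_\gamma v_\gamma,\qquad v_\gamma=v(\cdot-\gamma),\qquad D=D_0-A,\qquad H=H_\omega=D^2 .$$
The $\omega_\gamma$ are independent, with density $\rho(s)$ proportional to $e^{-|s|/\eta}1_{[-1,1]}(s)$.

Write $P_I=1_I(H)$, let $\chi_x$ be the indicator of the unit square centred at $x\in\mathbb Z^2$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. The density of states is $\nu(I)=\mathbb E\|\chi_0P_I\|_2^2$. Its support is the almost sure spectrum $\Sigma$. Set
$$\mathcal M(p,\mathcal X,T)=\frac1T\int_0^\infty e^{-t/T}\,\mathbb E\big\|\langle x\rangle^{p/2}e^{-itH}\mathcal X(H)\chi_0\big\|_2^2\,dt .$$

Theorem 2.2 of [DGR] makes two claims for $j\le J$, small $\lambda$ and $\eta\le c\lambda|\log\lambda|^{-2}$.

**(L)** Every energy of the $j$-th band at distance more than $\kappa\lambda^2$ from $B_j$ lies in an interval $I$ with
$$\mathbb E\sup_t\big\|\langle x\rangle^{p/2}e^{-itH}P_I\chi_0\big\|_2^2<\infty\quad\text{for all }p>0. \tag{1}$$

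**(D)** There is $\tilde E_j\in\Sigma$ within $\kappa\lambda^2$ of $B_j$ such that $\mathcal M(p,\mathcal X,T)\ge C_{p,\mathcal X}T^{p/4-6}$, with $C_{p,\mathcal X}>0$, for all $p>0$ and all nonnegative $\mathcal X\in C_c^\infty$ equal to $1$ near $\tilde E_j$.

We read (D) for $T\ge1$, since for $p<24$ its right side blows up at $T=0$.

The proof in [DGR], the only one I know, rests on:

- the Wegner estimates of [HK, GHK];
- the bootstrap multiscale analysis and its finite-volume criteria [GK1, GK2];
- the constancy of the Hall conductance [GKS, GK4], with an appendix of trace estimates;
- the transport characterization of localization [GK3].

Recent work on Chern insulators [PRR] still obtains its transport bounds from [GK1, GK3].

### A necessary correction

**Claim (D) is false as stated.** Take $v=\nabla g$, with $g$ smooth, supported in the unit square, and $\|\nabla g\|_\infty=1$. All hypotheses of [DGR] hold. But $H=e^{i\Phi}H_0e^{-i\Phi}$ with $\Phi=\lambda\sum\omega_\gamma g(\cdot-\gamma)$, so
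$$\mathcal M(p,\mathcal X,T)\le\Big(\sum_k\mathcal X(B_k)\,\|\langle x\rangle^{p/2}\Pi_k\chi_0\|_2\Big)^2<\infty$$
uniformly in $T$. This contradicts (D) for $p>24$.

The gap is the appeal to [GK3, Theorem 2.11], which requires a Wegner estimate near $\tilde E_j$. The estimate in [DGR, Theorem 4.1] holds only at distance $\gtrsim\lambda^2$ from the Landau levels.

We state the missing hypothesis in a weak form. Let $\Lambda_L=(-L,L)^2$ and
$$m_L(E)=\inf\{\|(H-E)u\|:\ u\in C_c^\infty(\Lambda_{2L}),\ \|u\|=1\}.$$
For $0<q\le1$, the hypothesis is
$$\mathbb P\{m_L(E)<\varepsilon\}\le KL^2\varepsilon^q\qquad(L\in\mathbb N,\ \varepsilon>0). \tag{$W_q$}$$
We have $m_L(E)\ge\operatorname{dist}(E,\sigma(H'))$ for every self-adjoint $H'$ that agrees with $H$ on $C_c^\infty(\Lambda_{2L})$. So a Wegner bound $C\varepsilon L^2$ or $C\varepsilon L^4$, with any boundary conditions, implies $(W_{1/2})$. By (3) below, $q$-Hölder continuity of $\nu$ also implies $(W_q)$.

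### Results

For a bounded Borel set $I$ let
$$Q_I(x,y)=\inf\sum_i\|\chi_xP_{\Delta_i}\|_2\,\|\chi_yP_{\Delta_i}\|_2 ,$$
where the infimum runs over finite covers of $I$ by intervals $\Delta_i$ with rational endpoints. Call $I$ *localized* if $\mathbb E\,Q_I(x,y)=O(e^{-|x-y|^{1/5}})$. This property is stronger than (1).

**Theorem 1.** Fix $B$, $v$ and $J$. There are $\kappa,\lambda_0>0$ such that the following hold for $0<\lambda\le\lambda_0$, $0<\eta\le\lambda/|\log\lambda|$ and $j\le J$.

(a) The set $\{E:\kappa\lambda^2\le|E-B_j|\le B/2\}$ is localized. In particular (L) holds.

(b) There is $\tilde E_j\in\Sigma$ with $|\tilde E_j-B_j|\le\kappa\lambda^2$ that has no localized neighbourhood.

(c) If $(W_q)$ holds uniformly for $E$ near $\tilde E_j$, then for all $p$ and $\mathcal X$ as in (D),
$$\mathcal M(p,\mathcal X,T)\ge C_{p,\mathcal X}\,T^{qp/2-4}\qquad(T\ge1),$$
with $C_{p,\mathcal X}>0$. In particular $(W_{1/2})$ implies (D).

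**Theorem 2.** Let $v=(-\partial_2\varphi,\partial_1\varphi)$ with $\varphi\in C_c^2$ and $\int\varphi\neq0$. If $B\le B_*(\varphi,J)$ and $\lambda$ is small, then $(W_{1/2})$ holds uniformly for $|E-B_j|\le B/4$, $j\le J$. For these models (L) and (D) therefore hold with no further assumption.

I do not know whether $(W_{1/2})$ or (D) holds for every $B$ and every $v$ with $\operatorname{curl}v\not\equiv0$. The argument of [DGR] does not settle this either.

### What is new

The proof of Theorem 1 (Sections 2–6) uses none of the results listed above. It works with local solutions of $H\psi=E\psi$ instead of finite-volume resolvents. One scalar recursion, $F(20\ell)\le C\ell^\tau F(\ell)^2$, then serves both halves of the theorem. The exponent $qp/2$ doubles the exponent $qp/4$ obtained in [GK3, R, PRR].

Several ideas are borrowed:

- Dilating the couplings is due to Klopp [K, HK].
- Induction on scales and fractional moments come from [FS, S] and [AM].
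- For the passage from one energy to an interval, compare [ETV, C].
- That localized eigenfunctions carry no Hall conductance is from [EGS, GKS].
- That slow transport starts the induction is from [GK3].
- Theorem 2 adapts the current and second-derivative arguments of [EH].

## 2. Standard facts

Constants $C,c$ depend only on $B,v,J$ unless stated otherwise. Energies lie in a fixed bounded range, and $\lambda$ is small. On $\mathbb Z^2$ we use the sup norm, and $\|\psi\|_S$ is the norm in $L^2(S)$. Magnetic translations make all distributions invariant under $\mathbb Z^2$.

Fix $j\le J$, and write $P=P_{[B_j-B/2,\,B_j+B/2]}$ and $\Pi=\Pi_j$. The following facts hold for every $\omega\in[-1,1]^{\mathbb Z^2}$.

**(F1) Perturbation bounds.** The operator $V=H-H_0=-2A\cdot D_0+i\operatorname{div}A+|A|^2$ satisfies $\|V(H_0+1)^{-1}\|\le C\lambda\|\omega\|_\infty$. By a Neumann series, the spectrum of $H$ up to $2JB$ lies within $C_0\lambda\|\omega\|_\infty$ of the Landau levels, and $\|VP\|\le C\lambda$. Hence $\|(H_0-B_j)P\|\le C\lambda$. The Riesz formula and the Combes–Thomas estimate give
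$$\|P-\Pi\|\le C\lambda,\qquad\|\chi_xP\chi_y\|\le Ce^{-c|x-y|}.$$

**(F2) Caccioppoli's inequality.** If $S^+$ is the $\frac14$-neighbourhood of a bounded set $S$, then $\|D\psi\|_S\le C(\|\psi\|_{S^+}+\|H\psi\|_{S^+})$. So for a smooth cutoff $\theta$ and $S=\operatorname{supp}\nabla\theta$,
$$\|[H,\theta]\psi\|\le C(\|\nabla\theta\|_\infty+\|\Delta\theta\|_\infty)(\|\psi\|_{S^+}+\|H\psi\|_{S^+}).$$

**(F3) Diamagnetic bound.** We have $\|\chi_x(H+1)^{-1}\|_2\le C$. Hence $\|\chi_xP_I\|_2\le C$. Summing the square of (F2) over an orthonormal basis gives $\|\chi_xDP_I\|_2\le C$.

We record two elementary observations. First, split $I$ along a cover and use Cauchy–Schwarz. For orthonormal eigenfunctions $\phi_n$ with eigenvalues in $I$, this gives
$$\sup_t\|\chi_xe^{-itH}P_I\chi_y\|_2\le Q_I(x,y),\qquad\sum_n\|\chi_x\phi_n\|\|\chi_y\phi_n\|\le Q_I(x,y). \tag{2}$$
Since $Q_I\le C$, a localized set satisfies (1). Borel subsets and finite unions of localized sets are localized.

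Second, let $\Delta=[E-2\varepsilon,E+2\varepsilon]$. A unit vector with $\|(H-E)u\|<\varepsilon$ has $\|P_\Delta u\|^2\ge3/4$. So $m_L(E)<\varepsilon$ forces $\|P_\Delta1_{\Lambda_{2L}}\|_2^2\ge3/4$, and Markov's inequality gives
$$\mathbb P\{m_L(E)<\varepsilon\}\le CL^2\,\nu([E-2\varepsilon,E+2\varepsilon]). \tag{3}$$

## 3. A criterion for localization

A *solution* in a box $\Lambda$ is a function $\psi\in L^2(\Lambda)$ orthogonal to $(H-E)C_c^\infty(\Lambda)$. No boundary condition is imposed. By elliptic regularity, $\psi$ is locally in $H^2$. Define
$$a_L(E)=\sup\{\|\psi\|_{\Lambda_L}:\ \psi\text{ a solution in }\Lambda_{2L},\ \|\psi\|_{\Lambda_{2L}}\le1\}\le1 .$$
Write $a_L^x$ for the same quantity with both boxes centred at $x$. Both $a_L$ and $m_L$ depend only on the $\omega_\gamma$ for which $\operatorname{supp}v_\gamma$ meets $\Lambda_{2L}$.

For a solution in $\Lambda_{2L}$ and $\theta\in C_c^\infty(\Lambda_{2L})$,
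$$m_L\|\theta\psi\|\le\|(H-E)\theta\psi\|=\|[H,\theta]\psi\|. \tag{4}$$
Taking $\theta=1$ on $\Lambda_L$, with derivatives $O(1/L)$, we get from (F2)
$$a_L\le C/(Lm_L). \tag{5}$$

**Proposition 3.** For $q,\xi\in(0,1]$ there is $L_*$, independent of $\lambda$ and $\eta$, with the following property. Let $I\subset[0,2JB]$ be an interval and $L\ge\max(L_*,K)$ an integer. If $(W_q)$ with constant $K$ and $\mathbb E\,a_L(E)\le L^{-\xi}$ hold for all $E\in I$, then $I$ is localized.

*Proof.* Take $L_*>2+\operatorname{diam}\operatorname{supp}v$. For $\ell\ge L$, the hypothesis gives $\mathbb P\{\ell^{-3}m_\ell^{-q}>t\}\le1/t$. Hence
$$\mathbb E\,m_\ell^{-\sigma}\le2\ell^{3\sigma/q}\qquad(0<\sigma\le q/2). \tag{6}$$
Put $k=\lceil12/(q\xi)\rceil$, $s=1/k$ and $\tau=6s/q$. Then $\tau\le\xi/2$ and $4s\le q/2$. For fixed $E\in I$ let $F(\ell)=\mathbb E\,(a_\ell)^s$.

**Step 1: the first scale.** Let $\bar a$ be the maximum of $a_L^x$ over the at most $16k^2$ points $x\in L\mathbb Z^2$ with $|x|\le(2k-2)L$. Let $\psi$ be a solution in $\Lambda_{2kL}$, and let $r\in\{kL,(k+1)L,\dots,(2k-1)L\}$.

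The boxes $x+\Lambda_L$ with $x\in L\mathbb Z^2$, $|x|\le r-L$, cover $\Lambda_r$. Their doubles lie in $\Lambda_{r+L}$ and overlap at most $16$ times. So $\|\psi\|_{\Lambda_r}\le4\bar a\|\psi\|_{\Lambda_{r+L}}$. Multiplying these $k$ inequalities gives $a_{kL}\le(4\bar a)^k$, and hence
$$F(kL)\le64k^2L^{-\xi}.$$

**Step 2: squaring.** Let $\ell\ge L$. For $i=1,\dots,4$ put $r_i=(16+5i)\ell$ and
$$R_i=\sum_{x\in\ell\mathbb Z^2,\ |x|=r_i}a_\ell^x .$$
The doubled boxes of different rings are at least $\ell$ apart, so the $R_i$ are independent. Also $\mathbb E R_i^s\le CF(\ell)$.

Let $\psi$ be a solution in $\Lambda_{40\ell}$. Apply (4) and (F2) with $\theta=1$ on $\Lambda_{r_i}$ and $\operatorname{supp}\theta\subset\Lambda_{r_i+1}$. The boxes $x+\Lambda_\ell$ of the $i$-th ring cover the set $S^+$, so
$$\|\psi\|_{\Lambda_{r_i}}\le C\,m_{20\ell}^{-1}\,R_i\,\|\psi\|_{\Lambda_{r_i+2\ell}} .$$
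Chaining the four inequalities gives $a_{20\ell}\le Cm_{20\ell}^{-4}R_1R_2R_3R_4$. Since $a_{20\ell}\le1$, Cauchy–Schwarz and (6) yield
$$F(20\ell)\le\mathbb E\,(a_{20\ell})^{s/2}\le C\big(\mathbb E\,m_{20\ell}^{-4s}\big)^{1/2}\prod_{i=1}^4(\mathbb ER_i^s)^{1/2}\le C_1\ell^\tau F(\ell)^2 ,$$
with $C_1\ge1$.

Thus $\tilde F(\ell)=C_1(20\ell)^\tau F(\ell)$ satisfies $\tilde F(20\ell)\le\tilde F(\ell)^2$. By Step 1, $\tilde F(kL)\le1/2$ if $L_*$ is large. With $\ell_n=20^nkL$, we conclude that
$$\mathbb E\,a_{\ell_n}(E)\le F(\ell_n)\le2^{-2^n}\qquad(E\in I). \tag{7}$$

**Step 3: summing over energies.** Put $\ell=\ell_n$ and $\varepsilon=2^{-2^n}$. Cover $I$ by the at most $C/\varepsilon$ intervals $\Delta_i=[i\varepsilon,(i+1)\varepsilon)$ that meet it, and choose $E_i\in\Delta_i\cap I$.

Let $\psi\in\operatorname{Ran}P_{\Delta_i}$ be a unit vector. For $u\in C_c^\infty(\Lambda_{2\ell})$,
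$$|\langle\psi,(H-E_i)u\rangle|\le\varepsilon\|u\|\le\frac{\varepsilon}{m_\ell(E_i)}\|(H-E_i)u\| .$$
So in $L^2(\Lambda_{2\ell})$ the component of $\psi$ orthogonal to the solutions has norm at most $\min(1,\varepsilon/m_\ell(E_i))$. The other component is a solution of norm at most $1$. Therefore
$$\|\psi\|_{\Lambda_\ell}+\varepsilon\le Y_i:=a_\ell(E_i)+\min\big(1,\varepsilon/m_\ell(E_i)\big)+\varepsilon .$$
Take $\theta\in C_c^\infty(\Lambda_1)$ with $\theta\chi_0=\chi_0$. By (F2), $\|(H+1)\theta P_{\Delta_i}\|\le CY_i$. By (F3), it follows that $\|\chi_0P_{\Delta_i}\|_2\le CY_i$.

By (6) and (7), $\mathbb EY_i\le C\ell^{3/2}\varepsilon^{q/2}$. To bound the sum over $i$, use
$$\min(1,\varepsilon/m)\le\varepsilon+\int_\varepsilon^1 1_{\{m<r\}}\,\frac{\varepsilon}{r^2}\,dr .$$
For $\varepsilon\le r\le1$, each energy is within $2r$ of at most $Cr/\varepsilon$ of the $E_i$. So (3) gives $\sum_i\mathbb P\{m_\ell(E_i)<r\}\le C\ell^2r/\varepsilon$, and hence
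$$\sum_i\mathbb EY_i\le C\ell^2\log(1/\varepsilon)\le C\ell^3 .$$

If $|x-y|\ge5\ell$, the translates of $Y_i$ to $x$ and to $y$ are independent. Thus
$$\mathbb E\,Q_I(x,y)\le C\sum_i(\mathbb EY_i)^2\le C\ell_n^5\,2^{-q2^{n-1}} .$$
For large $|x-y|$, choose $n$ with $5\ell_n\le|x-y|<100\ell_n$. Since $\log2/\log20>1/5$, the interval $I$ is localized. ∎

## 4. Proof of Theorem 1(a)

We check the two hypotheses of Proposition 3 for $\kappa\lambda^2\le E-B_j\le B/2$. The other side of $B_j$ is symmetric.

Given $L$, set $\omega_\gamma=0$ except at the $n\le CL^2$ sites for which $\operatorname{supp}v_\gamma$ meets $\Lambda_{2L}$. This changes neither $a_L$ nor $m_L$, and $m_L\ge\operatorname{dist}(E,\sigma(H_\omega))$. Now $V$ is relatively compact, so the spectrum off the Landau levels is discrete.

**Eigenvalues move under dilation.** Let $e(t)\ne B_j$ be an analytic eigenvalue branch of $H_{t\omega}$ in the $j$-th band, where $0<t\le1$. Let $\psi$ be its normalized eigenfunction. With $V$ and $A$ evaluated at $t\omega$, the Feynman–Hellmann formula gives
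$$te'(t)=\langle\psi,(V+|A|^2)\psi\rangle=(e-B_j)-\langle\psi,(H_0-B_j)\psi\rangle+\|A\psi\|^2 .$$
The nonzero spectrum of $H_0-B_j$ has modulus at least $2B$. So by (F1),
$$|\langle\psi,(H_0-B_j)\psi\rangle|\le\frac{\|(H_0-B_j)\psi\|^2}{2B}\le C\lambda^2 .$$
Thus $|te'-(e-B_j)|\le C_2\lambda^2$. Choose $\kappa=2+\max(C_2,7C_0)$. Then $e'\ge\lambda^2$ whenever $e\ge E-\lambda^2$.

**The Wegner estimate.** Let $\varepsilon\le\lambda^2/4$, and let $N(\omega)$ count the eigenvalues in $(E-\varepsilon,B_j+B)$. Their normalized eigenfunctions satisfy $\|V\psi\|=\|(H_0-e)\psi\|\ge\lambda^2$. So by (F3),
$$N(\omega)\le\lambda^{-4}\|VP\|_2^2\le\bar N:=C\lambda^{-2}L^2 .$$
Decrease $t$ from $1$ to $t_0=1-2\varepsilon/\lambda^2$. No eigenvalue enters the counting interval, and any eigenvalue that starts within $\varepsilon$ of $E$ leaves it. Hence
$$\mathbb P\{m_L<\varepsilon\}\le\mathbb E\,[N(\omega)-N(t_0\omega)] .$$
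The density of $t_0\omega_\gamma$ is $t_0^{-1}\rho(s/t_0)\le t_0^{-1}\rho(s)$. Therefore $\mathbb E[\bar N-N(\omega)]\ge t_0^n\,\mathbb E[\bar N-N(t_0\omega)]$, which gives
$$\mathbb P\{m_L<\varepsilon\}\le(1-t_0^n)\bar N\le C\lambda^{-4}L^4\varepsilon .$$
For $\varepsilon>\lambda^2/4$ the last bound is trivial. A probability is at most its square root, so $(W_{1/2})$ holds with $K=C\lambda^{-2}$.

**The initial estimate.** Take $L=\lceil\lambda^{-3}\rceil$. We have $\mathbb P\{|\omega_\gamma|>7\lambda\}\le e^{-7\lambda/\eta}\le\lambda^7$. So $\|\omega\|_\infty\le7\lambda$ outside an event of probability $C\lambda$. In that case $m_L\ge\lambda^2$ by (F1), and $a_L\le C\lambda$ by (5).

For small $\lambda$ we thus have $\mathbb E\,a_L\le C\lambda\le L^{-1/4}$ and $L\ge\max(L_*,K)$. Proposition 3 applies. ∎

## 5. Proof of Theorem 1(b)

Let $\Gamma_i$ be the indicator of the half-plane $\{x_i>1/2\}$, and set
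$$\Theta(P)=\operatorname{tr}\,[P\Gamma_1P,P\Gamma_2P].$$
We use one classical computation: a Landau level has unit Hall conductance, that is, $|\Theta(\Pi)|=1/(2\pi)$ (see [ASS, BES]).

Say that a tuple of lattice points *straddles* if neither $\Gamma_1$ nor $\Gamma_2$ is constant on it. A straddling tuple of diameter $d$ lies in $[-d,d]^2$.

**The trace is nonzero.** We have
$$[P\Gamma_1P,P\Gamma_2P]=P\big[[P,\Gamma_1],[P,\Gamma_2]\big]=\sum_{x,y,z}c_{xyz}\,P\chi_xP\chi_yP\chi_z .$$
The coefficients $c_{xyz}$ are bounded, independent of $P$, and zero unless $(x,y,z)$ straddles. By (F1) and (F3), a term of diameter $d$ has trace norm at most $Ce^{-cd}$. It changes by at most $C\lambda$ in trace norm when $P$ is replaced by $\Pi$. So the commutator is trace class, and
$$|\Theta(P)-\Theta(\Pi)|\le C\sum_{d\ge1}d^6\min(\lambda,e^{-cd}) .$$
The right side tends to $0$ with $\lambda$. For small $\lambda$, therefore, $\Theta(P)\neq0$ for every $\omega$.

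**A localized band would give zero.** Suppose $I=[B_j-B/2,B_j+B/2]$ is localized. Then almost surely $\sum_xQ_I(x,y)<\infty$ for every $y$. By (2) and the RAGE theorem, $\operatorname{Ran}P$ has an orthonormal basis of eigenfunctions $\phi_n$. With $\Gamma_i^{nk}=\langle\phi_n,\Gamma_i\phi_k\rangle$,
$$\Theta(P)=\sum_n\sum_{k\ne n}\big(\Gamma_1^{nk}\Gamma_2^{kn}-\Gamma_2^{nk}\Gamma_1^{kn}\big).$$
The summand is antisymmetric in $n$ and $k$. So the sum vanishes if it converges absolutely.

Bessel's inequality gives
$$\sum_{k\neq n}|\Gamma_i^{nk}|^2\le\|\Gamma_i\phi_n\|^2-\|\Gamma_i\phi_n\|^4=\|\Gamma_i\phi_n\|^2\|(1-\Gamma_i)\phi_n\|^2 .$$
By Cauchy–Schwarz, the sum of absolute values is at most
$$2\sum_n\prod_{i=1,2}\|\Gamma_i\phi_n\|\|(1-\Gamma_i)\phi_n\|\le2\sum_{(x,y,z,w)\text{ straddling}}\ \sum_n\|\chi_x\phi_n\|\|\chi_y\phi_n\|\|\chi_z\phi_n\|\|\chi_w\phi_n\| .$$
By (2), the inner sum is at most $Q_I$ evaluated at the farthest pair among the four points. The resulting bound has expectation at most $C_I\sum_dd^8e^{-d^{1/5}}<\infty$. So $\Theta(P)=0$ almost surely, a contradiction.

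Hence $I$ is not localized. By (a) and compactness, some $\tilde E_j$ with $|\tilde E_j-B_j|\le\kappa\lambda^2$ has no localized neighbourhood. It lies in $\Sigma$, since otherwise $Q_U=0$ almost surely for a small neighbourhood $U$. ∎

## 6. Proof of Theorem 1(c)

Here constants may depend on everything except $T$ and $E$. Choose a small compact interval $I$ with $\tilde E_j$ in its interior, such that $(W_q)$ holds on $I$ and $\mathcal X=1$ near $I$. Fix $0<\beta<q/2$ with $\beta p\ge qp/2-1$, and put $L=\lceil T^\beta\rceil$. We claim that for all large $T$,
$$\mathcal M(p,\mathcal X,T)>L^{p-2}T^{-2}. \tag{8}$$

Suppose (8) fails for some large $T$. For $E\in I$ let
$$z=E+i/T,\qquad G=(H-z)^{-1},\qquad g=1+\big\|(1-1_{\Lambda_{4L/3}})\,G\,1_{\Lambda_L}\big\| .$$
We have $\|G(1-\mathcal X(H))\|\le C$ and $G\mathcal X(H)=i\int_0^\infty e^{itz}e^{-itH}\mathcal X(H)\,dt$. Use Cauchy–Schwarz in $t$, and sum over the $O(L^2)$ unit squares meeting $\Lambda_L$. This gives
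$$\mathbb E\,g^2\le C+CL^{2-p}T^2\mathcal M(p,\mathcal X,T)\le C .$$

Take $\theta=1$ on $\Lambda_{3L/2}$, supported in $\Lambda_{2L}$, with derivatives $O(1/L)$. Let $f$ be a unit vector supported in $\Lambda_L$, and put $u=Gf$. By (F2), $\|[H,\theta]u\|\le Cg/L$. Consequently
$$m_L\|\theta u\|\le\|(H-E)\theta u\|\le\|(H-z)\theta u\|=\|f+[H,\theta]u\|\le Cg .$$
Every solution $\psi$ in $\Lambda_{2L}$ is orthogonal to
$$(H-E)\theta u=f+[H,\theta]u+(i/T)\,\theta u .$$
So $|\langle\psi,f\rangle|\le Cg\big(L^{-1}+(Tm_L)^{-1}\big)\|\psi\|$. Since $f$ is arbitrary and $a_L\le1\le g$,
$$a_L\le Cg\big(L^{-1}+\min(1,(Tm_L)^{-1})\big).$$

By $(W_q)$,
$$\mathbb E\min(1,(Tm_L)^{-1})^2=\int_0^12r\,\mathbb P\{m_L<(Tr)^{-1}\}\,dr\le2KL^2T^{-q}.$$
Cauchy–Schwarz now gives, for large $T$,
$$\mathbb E\,a_L(E)\le C(L^{-1}+LT^{-q/2})\le L^{-\xi},\qquad\xi=\tfrac12\min\Big(1,\frac q{2\beta}-1\Big).$$
By Proposition 3, $I$ is localized. This contradicts (b) and proves (8).

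Since $\beta(p-2)-2\ge qp/2-4$, part (c) follows for large $T$. For the remaining $T\ge1$, use $\mathcal M(p,\mathcal X,T)\ge\int\mathcal X^2d\nu$, which is positive because $\tilde E_j\in\Sigma$. ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

By (3), it suffices to prove $\nu(\Delta)\le C_{\lambda,\eta}|\Delta|^{1/2}$ for intervals $\Delta\subset[B_j-B/2,B_j+B/2]$ of positive length.

**Step 1: the bumps detect the current.** In this step $|\cdot|$ is the Euclidean norm, and $C_J$ depends only on $J$. We show that for small $B$ there is $\mu>0$ such that
$$|\psi(y)|^2\le C\sum_\gamma e^{-2\mu|\gamma-y|}\,|\langle\psi,v_\gamma\cdot D_0\psi\rangle|\qquad(\psi\in\operatorname{Ran}\Pi,\ y\in\mathbb R^2). \tag{9}$$

Let $\mu=c_J\sqrt B$, with $c_J\le1$ to be chosen. A nonzero $\psi\in\operatorname{Ran}\Pi$ is smooth and bounded, so $|\psi(x)|e^{-\mu|x-y|}$ attains its maximum at some $x_*$. Put $h=|\psi(x_*)|$. Then
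$$|\psi(y)|\le he^{-\mu|x_*-y|},\qquad|\psi(x)|\le he^{\mu|x-x_*|},\qquad\big|\nabla\log|\psi|\big|(x_*)\le\mu .$$
Since $\psi=\Pi\psi$ and the kernel of $\Pi$ has Gaussian decay on the scale $B^{-1/2}$, the covariant derivatives of $\psi$ of order $r\le3$ are at most $C_JB^{r/2}h$ on the disc $|x-x_*|\le B^{-1/2}$.

Let $\mathbf j=\operatorname{Re}\bar\psi D_0\psi$ and $w=\operatorname{curl}\mathbf j$. Where $\psi\ne0$, we have $\mathbf j=|\psi|^2(\nabla\arg\psi-(0,Bx_1))$, and hence
$$w=-B|\psi|^2+2\,\nabla\log|\psi|\times\mathbf j .$$
So $w(x_*)\le-Bh^2/2$ if $c_J$ is small. Also $|\nabla w|\le C_JB^{3/2}h^2$ on the disc. Let $\gamma$ be a lattice point nearest to $x_*$. For small $B$ the disc contains the support of $\varphi(\cdot-\gamma)$, and integration by parts gives
$$|\langle\psi,v_\gamma\cdot D_0\psi\rangle|\ge\Big|\int\varphi(\cdot-\gamma)\,w\Big|\ge\Big(\tfrac12\Big|\int\varphi\Big|-C_{J,\varphi}\sqrt B\Big)Bh^2 .$$
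This proves (9) for $B\le B_*(\varphi,J)$. Fix such a $B$.

**Step 2: the current controls $\nu$.** For a random operator $X$ covariant under magnetic translations, put $\mathcal N(X)^2=\mathbb E\|\chi_0X\|_2^2$. By covariance this equals $\mathbb E\|X\chi_0\|_2^2$. Hence
$$\mathcal N(XP_\Delta)\le\sup_\omega\|X\|\,\nu(\Delta)^{1/2},\qquad\mathbb E\|X^*v\cdot Y\|\le C\,\mathcal N(X)\,\mathcal N(Y).$$

Let $Z=\Pi P_\Delta$. The bound $\|(H_0-B_j)P\|\le C\lambda$ shows that $(1-\Pi)P$ and $D_0(1-\Pi)P$ have norm $O(\lambda)$. Therefore
$$\mathcal N(Z-P_\Delta)+\mathcal N(D_0Z-DP_\Delta)\le C\lambda\,\nu(\Delta)^{1/2},\qquad\mathcal N(DP_\Delta)\le C\nu(\Delta)^{1/2}.$$
We have $\|\chi_0Z\|_2^2=\int\chi_0(y)\sup_{\|f\|=1}|(Zf)(y)|^2dy$. Applying (9) to $\psi=Zf$ and using covariance, we obtain
$$(1-C\lambda)\,\nu(\Delta)\le\mathcal N(Z)^2\le C\,\mathbb E\|Z^*v\cdot D_0Z\|\le C\,\mathbb E\|P_\Delta\,v\cdot DP_\Delta\|+C\lambda\,\nu(\Delta).$$
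Let a dot denote $\partial/\partial\omega_0$. Since $\operatorname{div}v=0$, we have $\dot H=-2\lambda v\cdot D$. So for small $\lambda$,
$$\nu(\Delta)\le C\lambda^{-1}\,\mathbb E\|P_\Delta\dot HP_\Delta\| . \tag{10}$$

**Step 3: averaging over $\omega_0$.** Put $\varepsilon=|\Delta|$. Choose a smooth $f$ with $1_\Delta\le f\le1$, supported in the $\varepsilon$-neighbourhood of $\Delta$. Choose a smooth nondecreasing $\Phi$ with $\Phi'=1$ on that neighbourhood, $|\Phi|\le5\varepsilon$, and $\Phi=0$ above $\sup\Delta+2\varepsilon$.

The operator $H_n=H+|x|^2/n$ has discrete spectrum, with eigenvalues $e_a$ and eigenfunctions $\phi_a$. First- and second-order perturbation theory give
$$\frac{\partial}{\partial\omega_0}\operatorname{tr}\big(\Phi(H_n)\dot H\big)-\operatorname{tr}\big(\Phi(H_n)\ddot H\big)=\sum_{a,b}\frac{\Phi(e_a)-\Phi(e_b)}{e_a-e_b}\,|\langle\phi_a,\dot H\phi_b\rangle|^2 ,$$
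where the quotient means $\Phi'(e_a)$ when $e_a=e_b$. The quotient is nonnegative, and it equals $1$ when $e_a,e_b\in\operatorname{supp}f$. So the right side is at least $\|f(H_n)\dot Hf(H_n)\|^2$.

The bounds in (F2) and (F3) are unaffected by a nonnegative potential, so both traces are $O(\varepsilon)$ uniformly in $n$. Integrating,
$$\int_{-1}^1\|f(H_n)\dot Hf(H_n)\|^2\,d\omega_0\le C\varepsilon .$$
As $n\to\infty$, $f(H_n)\to f(H)$ strongly and $\dot Hf(H_n)$ stays bounded. Hence $f(H_n)\dot Hf(H_n)\to f(H)\dot Hf(H)$ weakly. Fatou's lemma gives
$$\mathbb E\|P_\Delta\dot HP_\Delta\|^2\le C\|\rho\|_\infty\,\varepsilon .$$
With (10), this yields $\nu(\Delta)\le C_{\lambda,\eta}|\Delta|^{1/2}$. ∎
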